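\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
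\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{g}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Lifting the canonical sections of the Hodge bundle over Ekedahl-Oort strata to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least weight of a canonical section of the Hodge bundle on each Ekedahl-Oort stratum of a Shimura variety of Hodge type. At all but finitely many primes, we prove that this section, with no power taken, is the reduction of an automorphic form in characteristic zero. In particular it extends to the closure of the stratum, which gives the exact set of weights of strata Hasse invariants. Small primes must be excluded: on the Siegel variety of genus $g$, extension to the closure fails for every odd prime $p<g$.
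\end{abstract}

\section*{Introduction}

Consider a Shimura datum of Hodge type, with an embedding into the Siegel datum of genus $g$ and a neat level $K$. At a place of good reduction above $p\geq 3$, let $\mathscr S$ be the integral model over $W(k)$, where $k=\overline{\FF}_p$. Let $\mathscr S^{\min}$ be its minimal compactification, $S$ its special fiber, and $\omega$ the Hodge line bundle. There is a smooth map $\zeta\colon S\to[E\backslash G]$ to the stack of $G$-zips, and the Ekedahl-Oort strata $S^w$ are the preimages of the $E$-orbits $O^w\subset G$. A \emph{canonical section of weight $N\geq1$} is a nonzero section of $\omega^N$ on $[E\backslash O^w]$, or its pullback to $S^w$. It vanishes nowhere and is unique up to a scalar.

\medskip

Koskivirta \cite[Theorem 1]{Ko} proved that each stratum has a canonical section $H_w$, whose weight $N_w$ is the exponent of $\Pic([E\backslash O^w])$. He asked whether $H_w$ extends to the reduced closure $\overline{S^w}$. Goldring and Koskivirta \cite{GK} proved that some power of $H_w$ extends, with non-vanishing locus $S^w$. Boxer \cite{Bo} constructed such Hasse invariants independently in the PEL cases of type A and C. Since $\omega$ is ample on $\mathscr S^{\min}$, a further power lifts to an automorphic form. These arguments do not control the powers. One difficulty is that $\overline{S^w}$ need not be normal.

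More is known for particular strata. Explicit weights are given in \cite{KW} for the open stratum, and reduced Hasse invariants for odd orthogonal groups are studied in \cite{KLR}. The classical Hasse invariant lifts to $E_{p-1}$ if $g=1$ and $p\geq5$, and to a Siegel modular form of level one if $p\geq g+3$, by B\"ocherer and Nagaoka \cite{BN}. We show that, for large $p$, no power is needed on any stratum. In Section 1 we attach to $w$ an integer $n_w$, the order of the Hodge character on an explicit finite torus.

\begin{thm1}
There is a constant $p_0$, depending only on the Shimura datum, the embedding and $K$, with the following property. For $p>p_0$, every stratum $S^w$ and every $N\geq1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $n_w$ divides $N$.
\item There is a canonical section of weight $N$ on $S^w$.
\item There is an automorphic form in $H^0(\mathscr S^{\min},\omega^N)$ whose reduction restricts to a canonical section on $S^w$ and vanishes on $\overline{S^w}\setminus S^w$.
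\end{enumerate}
\end{thm1}

The integer $n_w$ divides $m_w(p)$, where $m_w$ is an explicit product of cyclotomic polynomials, of degree at most $g+1$. In weight $m_w(p)$ the result is uniform in the Shimura datum.

\begin{cor1}
Let $p$ be larger than a constant depending only on $g$. For every $S$ as above and every $w$, a canonical section of weight $m_w(p)$ on $S^w$ is obtained by reducing a Siegel modular form of genus $g$ and level one over $\ZZ_{(p)}$.
\end{cor1}

One would like Theorem 1 to hold at every good prime. This is false, and the answer to the question of \cite{Ko} depends on the size of $p$.

\begin{thm2}
\begin{enumerate}[(a)]
\item If $p$ is larger than a constant depending only on $g$, then every canonical section on $S^w$ extends to $\overline{S^w}$.
\item If $3\leq p<g$, the Siegel variety of genus $g$ has a stratum on which neither $H_w$ nor the canonical section of weight $n_w$ extends to the closure.
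\end{enumerate}
\end{thm2}

We do not determine the best bounds on $p$. The constant $p_0$ comes partly from spreading out and is not explicit.

\medskip

The proof compares two rates of growth. If $\delta=\deg m_w$, then $n_w$ has order of magnitude $p^\delta$. On the other hand, we show that $S^w$ is cut out by equations of weight $O(p^{\delta-1})$, and that the canonical sections vanish to high order relative to the Jacobian of these equations. An extension theorem whose bounds are linear in the weight of the equations then applies for large $p$.

Section 1 computes $n_w$. Section 2 constructs the equations and estimates their Jacobian. Section 3, which does not involve Shimura varieties, proves the extension theorem. In Section 4 we study the boundary and prove Theorems 1 and 2(a). The last section proves Corollary 1 and Theorem 2(b).

\section{Ekedahl-Oort strata and canonical sections}

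\subsection{The stack of $G$-zips}

We use the setting of \cite[\S1]{Ko}. The reductive group $G\subset\GSp_{2g}$ over $\FF_p$ contains the scalars. Let $\Lambda=k^{2g}$ be the representation which gives rise to $H^1_{\rm dR}$. Write $\sigma$ for the Frobenius of $\Lambda$ and $\varphi$ for that of $G$. We normalize the Hodge cocharacter $\mu$ so that $\Lambda=\Lambda_1\oplus\Lambda_0$, with weight $i$ on $\Lambda_i$. It factors through a maximal torus $T$ defined over $\FF_p$. Let $L$ be its centralizer, and let $P$ and $Q$ be the stabilizers in $G$ of $\Lambda_1$ and $\sigma(\Lambda_0)$. The group
\[
E=\{(x,y)\in P\times Q\ ;\ \varphi(\bar x)=\bar y\},
\]
where bars denote Levi components, acts on $G$ by $\gamma\mapsto x\gamma y^{-1}$. There are finitely many orbits $O^w$, and each meets $N_G(T)$ \cite[Theorem 7.5]{PWZ}.

By a \emph{zip} we mean a vector bundle $\Hc$ with a subbundle $\Hc_1$ and maps $F\colon\Hc^{(p)}\to\Hc$ and $V\colon\Hc\to\Hc^{(p)}$, such that $\ker F=\operatorname{im}V=\Hc_1^{(p)}$ and $\ker V=\operatorname{im}F$. The stack $[E\backslash G]$ carries a zip, given at $\gamma\in G$ by
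\[
\Hc=\Lambda,\qquad \Hc_1=\Lambda_1,\qquad F=\gamma\circ{\rm pr}_0,\qquad V={\rm pr}_1\circ\gamma^{-1},
\]
where ${\rm pr}_i$ is the projection of $\Lambda^{(p)}=\Lambda$ onto $\sigma(\Lambda_i)$. Its pullback under the smooth map $\zeta$ of \cite{Zh} is $H^1_{\rm dR}$ with its Hodge filtration. Thus $\omega=\det\Hc_1$ corresponds to the character $\eta=\det\Lambda_1$ of $P$.

By \cite[Corollary I.2.1]{GK}, some canonical section extends to $\overline{O^w}$ with non-vanishing locus $O^w$. Any two canonical sections have proportional powers. So whenever a canonical section extends to $\overline{S^w}$, the extension vanishes on $\overline{S^w}\setminus S^w$.

\subsection{Standard bases}

The following is the usual description of a zip by words, which goes back to Kraft. Fix $z\in O^w\cap N_G(T)$ and put $\Phi(x)=z\varphi(x)z^{-1}$. Then $\Phi$ acts on $X_*(T)$ as $p\theta$, with $\theta$ of finite order. The semilinear bijection $z\sigma$ permutes the simultaneous eigenspaces of the cocharacters $\theta^j\mu$. In each orbit of eigenspaces, of length $m$ say, choose a basis of one member fixed by $(z\sigma)^m$, and transport it to the others. We obtain a basis $(e_i)$ of $\Lambda$ and a permutation $\tau$ with $z\sigma(e_i)=e_{\tau i}$. Let $\mu(i)\in\{0,1\}$ be the weight of $e_i$. The zip at $z$ is given by
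\begin{equation}\label{std}
F(e_i^{(p)})=(1-\mu(i))\,e_{\tau i},\qquad V(e_{\tau i})=\mu(i)\,e_i^{(p)}.
\end{equation}
The \emph{word} of $i$ is $(\mu(\tau^ji))_{j\geq0}$. Distinct indices in one cycle have distinct words. Number the indices by decreasing lexicographic order of their words, breaking ties by a fixed order on the cycles. Then $\Lambda_1=\langle e_1,\dots,e_g\rangle$, and
\begin{equation}\label{incr}
\text{$\tau$ is increasing on $\{1,\dots,g\}$ and on $\{g+1,\dots,2g\}$.}
\end{equation}

For a finite word $u$, let $\Lambda^{u}$ be spanned by the $e_i$ whose word, truncated to the length of $u$, is at least $u$. By \eqref{std},
\[
(\Lambda^{1u})^{(p)}=V(\Lambda^{u}),\qquad (\Lambda^{0u})^{(p)}=F^{-1}(\Lambda^{u}).
\]
So the flag $(\Lambda^u)$ and the multiset of words depend only on the zip.

Let $m_w\in\ZZ[x]$ be the monic polynomial of least degree with $m_w(\theta)\mu=0$, and put $\delta=\deg m_w\leq\dim T\leq g+1$. It depends only on the words, and is a product of distinct cyclotomic polynomials. The sum of the $\theta^j\mu$ over a period is nonzero, so $x-1$ is one of the factors. Hence
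\begin{equation}\label{const}
m_w(0)=-1.
\end{equation}

\subsection{The minimal weight}

Let $n_w$ be the order of $\eta$ on the finite group $T^\Phi=\{t\in T\ ;\ \Phi(t)=t\}$. This group embeds in the scheme-theoretic stabilizer $A\subset E$ of $z$ by $t\mapsto(t,\varphi(t))$. The description of $A(k)$ in the next proof is that of \cite[Theorem 8.1]{PWZ}.

\begin{proposition}\label{weight}
The map $\Pic([E\backslash O^w])=X^*(A)\to X^*(T^\Phi)$ is injective. Hence a canonical section of weight $N$ exists if and only if $n_w$ divides $N$.
\end{proposition}

\begin{proof}
The second projection embeds the Frobenius kernel of $A$ in $R_uQ$. So $A$ contains no copy of $\mu_p$, and $A^\circ$ is unipotent \cite[XVII, 4.3.1]{SGA}. A character of $A$ is therefore determined by its values on $A(k)$.

The group $A(k)$ preserves the flag $(\Lambda^u)$. The stabilizer of this flag in $G$ is the parabolic subgroup attached to $\sum_{0\leq j<m}2^{m-j}\theta^{-j}\mu$, where $m$ is the order of $\tau$. Its Levi subgroup $L_w$ is the centralizer of the $\theta^j\mu$. On the graded pieces, $F$ and $V^{-1}$ induce $z\sigma$. Thus $A(k)$ maps to $L_w^\Phi$ with unipotent kernel, and $L_w^\Phi\subset A(k)$. Finally, $L_w^\Phi$ is generated by $T^\Phi$ and unipotent elements \cite[1.23]{DL}.
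\end{proof}

\begin{lemma}\label{size}
The integer $n_w$ divides $m_w(p)$, and $n_w\geq m_w(p)/g^{\delta}\geq p^\delta/(2g)^{g+1}$.
\end{lemma}

\begin{proof}
The trace form $(\ ,\ )$ of $\Lambda$ on $X_*(T)$ is integral, positive definite and $\theta$-invariant, and $\langle\eta,\lambda\rangle=(\mu,\lambda)$. The character group of $T^\Phi$ is $X^*(T)/(\Phi-1)X^*(T)$. So $n_w$ is the least $n\geq1$ such that $n\nu$ pairs integrally with $X_*(T)$, where
\[
\nu=(p\theta^{-1}-1)^{-1}\mu=(p-\theta)^{-1}\theta\mu.
\]
Put $\Gamma=\ZZ[\theta]\mu\simeq\ZZ[x]/(m_w)$. The group $\Gamma/(p-\theta)\Gamma$ is cyclic of order $m_w(p)$, generated by $\theta\mu$. Hence $n\nu\in\Gamma$ if and only if $m_w(p)\mid n$, and so $n_w\mid m_w(p)$. Conversely, $n_w\nu$ lies in the dual lattice of $\Gamma$. Since $(\mu,\mu)=g$, Hadamard's inequality shows that $\Gamma$ has index at most $g^\delta$ in its dual. Finally, $m_w(p)\geq(p-1)^\delta$.
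\end{proof}

\section{Equations of Ekedahl-Oort strata}

In this section $C$ denotes various constants depending only on $g$. Consider the bundles built from $\Hc$ and $\Hc_1$ by sums, duals, tensor and exterior products, and Frobenius twists. Each comes from a representation of the stabilizer of $\Lambda_1$ in $\GL_{2g}$. Its \emph{height} is the largest $\ell^1$-norm of a weight of that representation in $\ZZ^{2g}$.

\subsection{Construction}

For indices $a,b$, let $\ell_j=\mu(\tau^{-j}a)-\mu(\tau^{-j}b)$. This is the weight of $\theta^j\mu$ on the matrix entry $(a,b)$. We call $(a,b)$ a \emph{normal pair of length $m\geq1$} if
\[
(\ell_0,\dots,\ell_m)=(-1,0,\dots,0,1).
\]

\begin{lemma}\label{length}
Every normal pair has length at most $\delta-1$.
\end{lemma}

\begin{proof}
If $m\geq\delta$, then $m_w(\theta)\mu=0$ and \eqref{const} give $\ell_\delta=\ell_0=-1$. But $\ell_\delta$ is $0$ or $1$.
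\end{proof}

\begin{lemma}\label{tangent}
Let $X\in\gf=\operatorname{Lie}G$. If $X_{ab}=0$ for all normal pairs, then $Xz$ is tangent to $O^w$.
\end{lemma}

\begin{proof}
Since $d\varphi=0$, the tangent space contains $(\operatorname{Lie}P)z$. For a root $\alpha$ put $\ell_j(\alpha)=\langle\alpha,\theta^j\mu\rangle$. This sequence is periodic, and the roots outside $P$ have $\ell_0=-1$. It therefore suffices to show that $U_\alpha z\subset O^w$ whenever the first nonzero term of $\ell_1(\alpha),\ell_2(\alpha),\dots$ is $-1$.

Write $x\in U_\alpha(k)$ as $\Phi(x')$, where $x'\in U_{\alpha'}(k)$ and $\ell_j(\alpha')=\ell_{j+1}(\alpha)$. Then $xz=z\varphi(x')$. If $\ell_1(\alpha)=-1$, then $\varphi(x')\in R_uQ$ and we are done. If $\ell_1(\alpha)=0$, then $x'\in L$ and $(x',\varphi(x'))\in E$ carries $xz$ to $x'z$. We conclude by induction on the position of the first nonzero term.
\end{proof}

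\begin{proposition}\label{equations}
There is a bundle $\Uc$ of rank at most $C$ and height at most $Cp^{\delta-1}$, with an $E$-invariant section $\xi$, whose zero scheme contains $O^w$ as an open subscheme. The section $\xi$ is defined in terms of the zip $\Hc$ alone.
\end{proposition}

\begin{proof}
Let $(a,b)$ be a normal pair of length $m$, and put $a_j=\tau^{-j}a$, $b_j=\tau^{-j}b$. Take unknowns $x_0\in\Hc_1$ and $x_j\in\Hc^{(p^j)}$ for $0<j<m$, and set $x_m=0$. For $1\leq j\leq m$ impose the equation
\begin{equation}\label{system}
x_{j-1}=Fx_j\ \text{ if }\mu(a_j)=0,\qquad Vx_{j-1}=x_j\ \text{ if }\mu(a_j)=1.
\end{equation}
Here Frobenius twists of maps and of basis vectors are omitted from the notation. The system is a map $\psi_{ab}$ between bundles of rank at most $C$ and height at most $p^m\leq p^{\delta-1}$. Let $r_{ab}$ be its rank at $z$, and let $\xi$ be the collection of all $\bigwedge^{r_{ab}+1}\psi_{ab}$. Then $\xi$ vanishes on $O^w$.

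Suppose that $\xi$ vanishes at $(1+\varepsilon X)z\in G(k[\varepsilon])$, where $\varepsilon^2=0$. Then every solution of \eqref{system} at $z$ lifts to $k[\varepsilon]$. One solution at $z$ is $x_j=e_{b_j}$ for $j<m$; choose a lift. Transport the zip by $1-\varepsilon X$, whose Frobenius twist is $1$. Now $F$ and $V$ are given by \eqref{std}, and $\Hc_1=(1-\varepsilon X)\Lambda_1$. By \eqref{system}, the coefficient of $e_{a_j}$ in $x_j$ is independent of $j$. It is $-\varepsilon X_{ab}$ for $j=0$ and zero for $j=m$. Hence $X_{ab}=0$.

By Lemma \ref{tangent}, the zero scheme and the smooth variety $O^w$ have the same tangent space at $z$. So they coincide near $z$, and by equivariance near every point of $O^w$.
\end{proof}

\subsection{Valuation estimates}

The next lemma is a quantitative form of the positivity behind the constructions of \cite{Bo} and \cite{GK}. Let $R$ be a discrete valuation ring over $k$. Consider an $R$-point of $[E\backslash G]$, with an isomorphism between its generic fiber and $z$. The $e_i$ then form a basis of the generic fiber of $\Hc$. Intersecting the subspaces $\langle e_1,\dots,e_i\rangle$ with $\Hc$ gives a flag of subbundles refining $\Hc_1$. Let $a_i$ be the valuation of $e_i$ in the graded line $\gr_i$, and put $h=a_1+\dots+a_g$. A canonical section of weight $N$ has valuation $Nh$.

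\begin{lemma}\label{valuation}
One has $\|a\|:=\sum_i|a_i|\leq6h$.
\end{lemma}

\begin{proof}
The isomorphism $\det\Hc\simeq\det\Hc^{(p)}$ given by $F$ and $V$ shows that $\sum a_i=0$. By \eqref{std} and \eqref{incr}, $V$ induces $\gr_{\tau i}\to\gr_i^{(p)}$ for $i\leq g$, and $F$ induces $\gr_i^{(p)}\to\gr_{\tau i}$ for $i>g$. These maps respect the basis vectors. So $b_i=pa_i-a_{\tau i}$ is nonnegative for $i\leq g$ and nonpositive for $i>g$. Also $\sum b_i=0$. Therefore
\[
(p-1)\|a\|\leq\|b\|=2\sum_{i\leq g}b_i=2ph-2\sum_{i\leq g}a_{\tau i}\leq2ph+\|a\|,
\]
and $2p/(p-2)\leq6$.
\end{proof}

\begin{lemma}\label{height}
Let $\Vc$ be a bundle of height at most $D$.
\begin{enumerate}[(i)]
\item A nonzero section of $\Vc$ on $[E\backslash O^w]$ has valuation at most $6Dh$ at an $R$-point as above.
\item The pullback of $\Vc\otimes\omega^{6D}$ to any projective variety mapping to $[E\backslash G]$ is nef.
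\end{enumerate}
\end{lemma}

\begin{proof}
(i) In an $R$-basis adapted to the flag, the $e_i$ are the columns of a triangular matrix $t$ whose diagonal entries have valuations $a_i$. The section equals $t\cdot v$, where $v$ is a nonzero $k$-rational vector of the representation. Triangularize the Borel subgroup in this representation. The last nonzero coordinate of $v$ is then multiplied by a weight evaluated at $t$, whose valuation is at most $D\|a\|\leq6Dh$.

(ii) Let a smooth projective curve map to $[E\backslash G]$. After a finite cover, its generic point is isomorphic to the representative $z$ of some orbit. Summing Lemma \ref{valuation} over the points of the curve gives $|\deg\gr_i|\leq6\deg\omega$. Thus $\Vc\otimes\omega^{6D}$ is a successive extension of line bundles of nonnegative degree.
\end{proof}

We now fix some notation, to be used until the end of Section 4. Let $M$ be a smooth variety of pure dimension $d$, let $1\leq c\leq d$, and let $\af\subset\Oc_M$ be an ideal which is nonzero on every component. We attach to these data:
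\begin{itemize}
\item the reduced union $Z$ of those components of codimension $c$ of the zero scheme of $\af$ along which this scheme is generically reduced;
\item the ideal $\bb$ generated by $\af$ and by the $c\times c$ minors of the Jacobian matrix of local generators of $\af$;
\item the blow-up $\widetilde M$ of $\bb$, and the strict transform $Y\subset\widetilde M$ of $Z$.
\end{itemize}
The ideal $\bb$ vanishes on no component of $Z$. A rational section of a line bundle $\Qc$ on $Z$ is \emph{$n$-small} if it is a regular section of $\bb^n\Qc$ on the normalization $Y^\nu$ of $Y$. All these notions are compatible with smooth base change.

\begin{proposition}\label{small}
Let $M=G$, let $\af$ be the ideal of $\xi$, and assume that $O^w$ has codimension $c\geq1$. A canonical section of weight $N\geq Cnp^{\delta-1}$, extended by zero to the other components of $Z$, is $n$-small.
\end{proposition}

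\begin{proof}
On $\overline{O^w}$ the differential $d\xi\colon T_G\to\Uc$ is well defined and equivariant. Its $c\times c$ minors generate the restriction of $\bb$, and it has rank $c$ at $z$. Right translation identifies $T_G$ equivariantly with the subbundle $\gf$ of $\Ec nd(\Hc)$. As $\det\gf$ is trivial, $\bigwedge^cT_G^\vee$ is a subbundle of $\bigwedge^{\dim G-c}\Ec nd(\Hc)$. Hence $\bigwedge^cd\xi$ is a nonzero invariant section of a bundle of height at most $Cp^{\delta-1}$.

Consider the local ring of a prime divisor in the component of $Y^\nu$ above $\overline{O^w}$. After a finite extension it gives an $R$-point as above. There $\bb$ has valuation at most $Cp^{\delta-1}h$ by Lemma \ref{height}(i), while the canonical section has valuation $Nh$.
\end{proof}

\section{An extension theorem}

\subsection{Smooth varieties}

The first lemma is a version of the duality argument by which Jacobian minors lie in the conductor; see Lipman--Sathaye \cite{LS} and Chardin--Ulrich \cite{CU}. The Koszul complex in it need not be exact.

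\begin{lemma}\label{duality}
Let $M'$ be smooth and $Y'$ reduced. Let $\rho\colon Y'\to M'$ be finite, and birational onto a subvariety of pure codimension $r$. Let $s_1,\dots,s_r$ be sections of line bundles $\Bc_j$ which vanish on $\rho(Y')$, and let $\partial_i\in H^0(T_{M'}\otimes\Ac_i)$ for line bundles $\Ac_1,\dots,\Ac_r$. Put $\Nc=\bigotimes_i\Ac_i\Bc_i$. Then multiplication by $\det(\partial_is_j)$ factors in the derived category as
\[
\rho_*\Oc_{Y'}\longrightarrow\Kos(s)\otimes\Nc\longrightarrow\rho_*\Oc_{Y'}\otimes\Nc,
\]
where $\Kos(s)$ lies in degrees $-r,\dots,0$ and the second map is the augmentation.
\end{lemma}

\begin{proof}
Let $\nu\colon Y''\to M'$ be given by the normalization of $Y'$, and put $\Ac=\bigotimes\Ac_i$. Contracting top forms with the $\partial_i$ and pulling back gives $\Oc_{Y''}\to K_{Y''}\otimes\nu^*(K_{M'}^{-1}\Ac)$. By duality, the direct image of the target is $\Ec xt^r(\nu_*\Oc_{Y''},\Ac)$, and the lower $\Ec xt$ sheaves vanish. We obtain
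\[
\rho_*\Oc_{Y'}\to R\Hc om(\nu_*\Oc_{Y''},\Ac)[r]\to R\Hc om(\Kos(s),\Ac)[r]\simeq\Kos(s)\otimes\Nc.
\]
The composite with the augmentation is a map of torsion-free sheaves on $\rho(Y')$, so it can be computed at the generic points. There write $s=Bt$, for a regular system of parameters $t$ and a matrix $B$. By adjunction and the functoriality of Koszul complexes, the composite is $\det(\partial_it_j)\det B=\det(\partial_is_j)$, up to a universal sign.
\end{proof}

The second lemma is related to Mumford's regularity bound for smooth varieties \cite[\S3]{BM}.

\begin{lemma}\label{koszul}
Let $\Nc,\Tc,\Vc$ be line bundles on a scheme. Let $t_0,\dots,t_d$ be sections generating $\Tc$, and let $v\in H^0(\Vc)$. Assume that each $vt_j$ annihilates $H^i(\Nc\Tc^{-a}\Vc^b)$ for $i>0$, $0\leq a\leq(d+2)^2$ and $0\leq b\leq d$. Then $v^{d+1}$ annihilates $H^i(\Nc)$ for $i>0$, and
\[
v^dH^0(\Nc)\subset\sum_jt_jH^0(\Nc\Tc^{-1}\Vc^d).
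\]
\end{lemma}

\begin{proof}
The exact Koszul complex of $t_0^m,\dots,t_d^m$ gives a resolution $K_m$ of $\Oc$ in degrees $-d,\dots,0$, where $K_m^{-a}$ is a sum of copies of $\Tc^{-m(a+1)}$. It induces a filtration $G_0\subset\dots\subset G_d=H^i(\Nc)$, with $G_a/G_{a-1}$ a subquotient of $H^{i+a}(K_m^{-a}\otimes\Nc)$. The usual map $K_{m+1}\to K_m$ lifts the identity, and each of its entries is divisible by some $t_j$. After multiplication by $v$, it therefore sends $G_a$ into the step $G_{a-1}$ of the target whenever $i+a>0$. For $i>0$, compose $d+1$ such maps ending at $K_1$. For $i=0$, compose $d$ of them.
\end{proof}

Return to $M,\af,c$. Let $\Pi$ be a set of globally generated line bundles on $M$ without higher cohomology, stable under tensor product. Assume given $\Ac,\Bc\in\Pi$ such that $T_M\otimes\Ac$ and $\af\otimes\Bc$ are globally generated. Put
\[
\Bc'=(\Ac\Bc)^c,\qquad e=(d+1)^2,\qquad n_0=(2d+1)(d+2)^2+e.
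\]

\begin{proposition}\label{smooth}
Let $n\geq n_0$ and $\Qc=\Pc\otimes\Bc'^{\,n}$ with $\Pc\in\Pi$.
\begin{enumerate}[(i)]
\item For $Y'=Y$ or $\widetilde M$ and $i>0$, the map $H^i(Y',\bb^n\Qc)\to H^i(Y',\bb^{n-e}\Qc)$ is zero.
\item Every $n$-small section of $\Qc$ is the restriction of an element of $H^0(M,\bb^{n-e}\Qc)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H^1(\Ac)=0$, each $\partial\in H^0(T_M\otimes\Ac)$ is the symbol of a differential operator $\Bc\to\Bc\Ac$. Hence $\bb\otimes\Bc'$ is generated by global sections of $\af\otimes\Bc'$ and by determinants $\Delta=\det(\partial_is_j)$, with $s_1,\dots,s_c\in H^0(\af\otimes\Bc)$. Choose $d+1$ general linear combinations $b_0,\dots,b_d$ of these generators. They generate the relatively ample line bundle $\bb\Bc'$ on $\widetilde M$. So they define a finite map $\widetilde M\to M\times\PP^d$, birational onto its image. Let $y_j$ be the coordinates on $\PP^d$. On $\widetilde M$ we have $\Oc(1)=\bb\Bc'$ and $b_j=uy_j$, where $u\in H^0(\Bc'(-1))$ defines the exceptional divisor. Also $\bb^n\Qc=\Pc(n)$.

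Let $Y'=Y$ or $Y^\nu$, and fix $j$ and a determinant $\Delta$. Apply Lemma \ref{duality} on $M\times\PP^d$ to the equations and twisted vector fields
\[
s_1,\dots,s_c,\quad y_ib_j-y_jb_i\ \ (i\neq j);\qquad
\partial_1,\dots,\partial_c,\quad y_j\,\partial/\partial y_i\ \ (i\neq j).
\]
The determinant is $\Delta\cdot(y_jb_j)^d$, a section of $\Bc'^{\,d+1}(d)$. Twist by $\Pc'(m)$, with $\Pc'\in\Pi$ and $m\geq0$. The terms of the twisted Koszul complex have no higher cohomology. Hence $\Delta\cdot(y_jb_j)^d$ annihilates $H^i(Y',\Pc'(m))$ for $i>0$, and multiplies $H^0(Y',\Pc'(m))$ into the sections coming from $M\times\PP^d$. By linearity in $\Delta$, the same holds for
\[
b_j(y_jb_j)^d=u^{d+1}y_j^{2d+1}.
\]
For $Y'=\widetilde M$ we reach the same conclusion by omitting the $s_i$ and the $\partial_i$.

Now apply Lemma \ref{koszul} with $\Nc=\Pc(n)$, $v=u^{d+1}$ and $t_j=y_j^{2d+1}$. This gives (i). It also shows that for $f\in H^0(Y^\nu,\Pc(n))$, the section $u^ef=v\cdot v^df$ comes from $M\times\PP^d$. Thus $u^ef=\sum_{|\alpha|=n-e}f_\alpha y^\alpha$, with $f_\alpha\in H^0(M,\Pc\Bc'^{\,e})$. Then $u^nf=\sum f_\alpha b^\alpha$, which proves (ii).
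\end{proof}

To verify the global generation hypothesis we use Frobenius traces, in the manner of Smith and Keeler \cite{Ke}.

\begin{lemma}\label{gg}
Let $M$ be smooth and projective of dimension $d$ over $k$, let $\Ac$ be very ample, and let $\Vc$ be a nef vector bundle. Then $K_M\otimes\Vc\otimes\det\Vc\otimes\Ac^{d+1}$ is globally generated.
\end{lemma}

\begin{proof}
Let $\rho\colon\PP=\PP(\Vc)\to M$ and $\Nc=\Oc(\operatorname{rk}\Vc+1)$, so that $\rho_*(K_\PP\Nc)=K_M\otimes\Vc\otimes\det\Vc$. Locally on $M$, the variety $\PP$ is Frobenius split. So for $q=p^j$ the trace
\[
\Fc:={\rm Fr}^j_*\rho_*(K_\PP\Nc^q)\longrightarrow\rho_*(K_\PP\Nc)
\]
is surjective. For $1\leq i\leq d$ the bundle $\Nc\Ac^{d+1-i}$ is ample. For large $q$ we get
\[
H^i(M,\Fc\otimes\Ac^{d+1-i})=H^i(\PP,K_\PP\otimes(\Nc\Ac^{d+1-i})^q)=0.
\]
Thus $\Fc\otimes\Ac^{d+1}$ is $0$-regular, hence globally generated.
\end{proof}

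\subsection{Singular compactifications}

Proposition \ref{smooth} needs an ample twist, whereas $\omega$ is ample only on a singular contraction of the toroidal compactification. We now remove the twist.

Let $\pi\colon M\to X$ be a birational map of projective varieties, with $M$ smooth. For a closed point $x\in X$ put $M_x=M\times_X\Spec\Oh_{X,x}$. A \emph{boundary structure} is a choice, for every $x$, of a local subring $R_x\subset\Oh_{X,x}$ which is a power series ring over $k$ and satisfies:
\begin{enumerate}[(B1)]
\item For every closed point $y$ above $x$, the ring $\Oh_{M,y}$ is a power series ring over $R_x$.
\item $H^0(M_x,\Oc\otimes_{R_x}J)=\Oh_{X,x}\otimes_{R_x}J$ for every finite $R_x$-module $J$.
\end{enumerate}
By (B1), $M_x$ is flat over $R_x$. By (B2), so is $\Oh_{X,x}$, and $X$ is normal.

An ideal $\cf\subset\Oc_M$ is \emph{cylindrical} if on each $M_x$ it is generated by an ideal $\cf_x\subset R_x$. By (B2), the ideal $\cf_X=\pi_*\cf$ then has completions $\cf_x\Oh_{X,x}$. Likewise $\pi_*(\cf/\cf')=\cf_X/\cf'_X$ for cylindrical ideals $\cf'\subset\cf$. If $\af$ is cylindrical, then so are $\bb$ and the ideal $\Ic_Z$, since their formation commutes with completion and with adjoining power series variables.

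Now fix a birational map $\pi\colon\mathscr M\to\mathscr X$ of flat projective schemes over a ring of integers with finitely many primes inverted. Assume that $\mathscr M$ is smooth of relative dimension $d$, and let $\omega$ be ample on $\mathscr X$. Choose a very ample $\Ac$ on $\mathscr M$ such that on every fiber:
\begin{itemize}
\item $T_M\otimes\Ac$ and $K_M^{-1}\otimes\Ac$ are globally generated;
\item the elements of $\Pi=\{\omega^a\Ac^b\ ;\ a\geq0,\ b\geq1\}$ are globally generated and have no higher cohomology.
\end{itemize}
This is possible by Serre's theorems on a product of two projective spaces. Below, ``almost all fibers'' means the geometric fibers $M\to X$ at all but finitely many primes.

\begin{theorem}\label{extension}
For every $b\geq1$ there are constants $n$ and $C$ such that the following holds on almost all fibers. Let $\af$ be cylindrical for some boundary structure, and assume that $\af\otimes\omega^D\Ac^b$ is globally generated, with $D\geq1$. Then for $N\geq CD$, every $n$-small section of $\omega^N$ on $Z$ is the restriction of an element of $H^0(X,\omega^N)$.
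\end{theorem}

The constants and the excluded primes do not depend on $\af$, $c$, $D$ or the boundary structure. The Noetherian induction in the proof is in the spirit of \cite{Hu}.

\begin{proof}
We take $\Bc=\omega^D\Ac^b$. Let $\Ic\subset\Oc_{\widetilde M}$ be the ideal of $Y$. For $n\geq n_0$, $i>0$ and $\Qc\in\Pi\cdot\Bc'^{\,n+2e}$, the map
\begin{equation}\label{prozero}
H^i(\widetilde M,\Ic\bb^{n+2e}\Qc)\longrightarrow H^i(\widetilde M,\Ic\bb^{n}\Qc)\quad\text{is zero.}
\end{equation}
Indeed, by Proposition \ref{smooth}(i) for $\widetilde M$, the image of a class at level $n+e$ comes from $H^{i-1}(Y,\bb^{n+e}\Qc)$. It then dies at level $n$, by part (i) for $Y$ if $i>1$, and by part (ii) if $i=1$.

Let $\beta\colon\widetilde X\to X$ be the blow-up of $\bb_X$. Let $\Ic'$ be the ideal of the strict transform $Y_X$ of the subscheme $Z_X$ defined by $\pi_*\Ic_Z$. Put $\Kc_n=R\beta_*(\Ic'\bb_X^n)$. The base change map from $L\pi^*\Kc_n$ to the derived direct image of $\Ic\bb^n$ under $\widetilde M\to M$ is an isomorphism. Indeed, on $M_x$ both complexes are flat pullbacks of the analogous complex over $R_x$. So for $\Gc$ coherent on $M$, the projection formula gives
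\begin{equation}\label{projection}
H^1(X,\Kc_n\otimes^LR\pi_*\Gc)=H^1(\widetilde M,\Ic\bb^n\otimes^L_{\Oc_M}\Gc).
\end{equation}

\medskip\noindent\emph{Claim.} Let $\Fc$ be a coherent sheaf on the generic fiber of $\mathscr X$, spread out to almost all fibers. For every $n\geq0$ there are $n'\geq n$ and $C$ such that, on almost all fibers and for all $\af$ as in the theorem, the map
\[
H^1(X,\Kc_{n'}\otimes^L\Fc\otimes\omega^N)\longrightarrow H^1(X,\Kc_n\otimes^L\Fc\otimes\omega^N)
\]
is zero for $N\geq CD$.

\medskip
The claim is stable under extensions and direct summands. By Noetherian induction, we may assume that $\Fc$ is torsion-free of rank one on an integral subscheme $X_1$, and that the claim holds for sheaves with smaller support. Let $\Gc$ be the structure sheaf of an integral subscheme of the generic fiber of $\mathscr M$ which maps onto $X_1$. Choose a left resolution of $\Gc$ whose $j$-th term is a sum of copies of $\Ac^{-m_j}$. Put $n_1=\max(n,n_0)+2ed$. Choose $m$ so large that
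\[
m>m_j+n_1d(b+1)\qquad(0\leq j<d),
\]
and that $\Fc'=R\pi_*(\Gc\otimes\Ac^m)$ is a nonzero sheaf. Then $\Fc'$ is torsion-free on $X_1$, of rank $r$ say. These data spread out to almost all fibers; only the first $d+2$ terms of the resolution matter.

For $N\geq n_1dD$, the map from level $n_1$ to level $n$ is zero for $\Fc'$. Indeed, by \eqref{projection}, the group at level $l$ is filtered by subquotients of sums of copies of
\[
H^{1+j}(\widetilde M,\Ic\bb^l\omega^N\Ac^{m-m_j}),\qquad 0\leq j<d,
\]
and we apply \eqref{prozero} $d$ times. For some $a\geq0$ there is an exact sequence
\[
0\to\Fc'\otimes\omega^{-a}\to\Fc^{\oplus r}\to\Fc''\to0,
\]
where $\Fc''$ has smaller support. The claim for $(\Fc'',n_1)$ provides an integer $n'$. A class for $\Fc^{\oplus r}$ at level $n'$ comes from $\Fc'\otimes\omega^{-a}$ at level $n_1$, and so dies at level $n$. This proves the claim.

\medskip
Take $n'$ from the claim for $\Fc=\Oc$ and target level $0$. Put $n=\max(n',n_0)+e$, and enlarge $C$ so that $C\geq nd$. Let $f$ be an $n$-small section of $\omega^N$. Apply Proposition \ref{smooth}(ii) to the products of $f$ with the sections of a large power of $\Ac$. It shows that $f$ is a section of $\bb^{n'}\Oc_Z\otimes\omega^N$. By (B2), $f$ descends to a section of $\bb_X^{n'}\Oc_{Z_X}\otimes\omega^N$, which we pull back to $Y_X$. Its class in $H^1(X,\Kc_{n'}\otimes\omega^N)$ dies at level $0$. Hence it extends to a section of $\omega^N$ on $\widetilde X$. As $X$ is normal, this section comes from $X$.
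\end{proof}

\section{Lifting Hasse invariants}

\subsection{The boundary}

In proving Theorem 1 we may replace $K$ by an open normal subgroup, since for large $p$ we can average over the quotient. So we assume that the Shimura variety maps to the Siegel variety $\Ac_g$ of some principal level at least $3$.

Choose a smooth projective cone decomposition as in \cite{An}. Over a large number field, spread out the map from the toroidal to the minimal compactification to a map $\pi\colon\mathscr M\to\mathscr X$. At almost all primes these are the models of \cite{MP}. Let $\pi\colon M\to X$ be a geometric fiber at such a prime. We may assume that $\pi_*\Oc_M=\Oc_X$. We use the following results.
\begin{enumerate}[(T1)]
\item The completion of $M$ along a boundary stratum is the completion of a smooth torus embedding, over an abelian scheme torsor, over a smaller Shimura variety of Hodge type. This is compatible with the Siegel charts. In particular, the abelian part $B$ of the degenerating abelian variety comes from the smaller Shimura variety \cite[Theorem 4.1.5]{MP}.
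\item The map $\zeta$ extends to $M$ \cite[Theorem 6.2.1]{GK}, and the extension is smooth \cite[Theorem 1.2]{An}. Its zip $\Hc$ comes from the logarithmic Dieudonn\'e module of \cite[\S1.3]{MP}. Over $\Oh_{M,y}$ it therefore has a weight filtration by subzips $W_0\subset W_1\subset\Hc$. Here $W_1/W_0=H^1_{\rm dR}(B)$, the map $F$ is bijective on $W_0$, and $V$ is bijective on $\Hc/W_1$.
\end{enumerate}

Let $x\in X$ be a closed point, and let $\Ac_{g'}$ be the stratum of $\Ac_g^{\min}$ containing its image $x_0$. Constant Fourier--Jacobi series \cite[V.2.7]{FC} give a map
\[
\Oh_{\Ac_{g'},x_0}\longrightarrow\Oh_{\Ac_g^{\min},x_0}\longrightarrow\Oh_{X,x},
\]
which classifies $B$ on each toroidal chart. Let $R_x$ be its image. If $S$ is projective, then $M=X$ and $R_x=\Oh_{X,x}$ for large $p$, and the next two statements are trivial.

\begin{proposition}\label{boundary}
On almost all fibers, the rings $R_x$ form a boundary structure.
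\end{proposition}

\begin{proof}
The scheme $M_x$ is regular and connected, so $\Oh_{X,x}\to\Oh_{M,y}$ is injective. The finitely many Shimura varieties in (T1) are unramified over the corresponding $\Ac_{g'}$ in characteristic zero, hence at almost all primes. So $R_x$ is a complete local ring of the smaller Shimura variety, and (T1) gives (B1). It also shows that the boundary is defined in $\Oh_{M,y}$ by a product of distinct power series variables, and that $\dim R_x$ is the dimension of the stratum of $X$ through $x$.

For (B2), we first collect some facts in characteristic zero. Number the connected strata $X_i$ of the minimal compactification so that each union $X_{\leq i}$ is closed, with reduced ideal $\Ic_{\leq i}$. Each $X_i$ has a finite cover $S_i$ which is a component of a Shimura variety of Hodge type. This cover extends to a finite map $S_i^{\min}\to X$ which takes strata onto strata, compatibly with the Siegel compactifications \cite[6.3, 7.6]{Pi}. It is \'etale over $X_i$, since $X_i$ is normal and the unramified map from $S_i$ to a Siegel variety factors through $X_i$. Let $M_i$ be a smooth toroidal compactification of $S_i$, with boundary $D_i$ and map $\pi_i\colon M_i\to X$. Then:
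\begin{enumerate}[(a)]
\item Some toroidal stratum of $M$ maps smoothly onto $X_i$.
\item $R^j\pi_{i*}\Oc(-D_i)=0$ for $j>0$.
\item The trace of $S_i\to X_i$, divided by the degree, extends to a map $\pi_{i*}\Oc(-D_i)\to\Ic_{<i}/\Ic_{\leq i}$.
\end{enumerate}
Assertion (a) follows from the charts. The log canonical bundle of a toroidal compactification is pulled back from the minimal compactification \cite[Proposition 3.4]{Mu}. So (b) is Grauert--Riemenschneider vanishing. The same fact shows that $X$, with its divisorial boundary, is log canonical, and that the closures of the boundary strata are log canonical centers. Unions of such centers are Du Bois, hence seminormal \cite[Theorem 1.4]{KK}. The trace in (c) gives a function on the normalization of $\overline{X_i}$ which vanishes above $X_{<i}$. By seminormality, its extension by zero is regular on $X_{\leq i}$. This proves (c). All these facts spread out to almost all fibers.

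Return to such a fiber. Write $M_{i,x}=M_i\times_X\Spec\Oh_{X,x}$, and let $M_0$ and $M_{i,0}$ be the fibers of $M_x$ and $M_{i,x}$ over the closed point of $R_x$. Apply the first paragraph to $S_i$. The ring it produces at a point above $x$ is a quotient of $R_x$ of the same dimension, so it equals $R_x$. Hence $M_{i,x}$ is flat over $R_x$, the scheme $M_{i,0}$ is regular, and $D_i$ cuts out a reduced divisor on it. Likewise $M_0$ is regular.

We show that every $\phi\in H^0(M_0,\Oc)$ comes from $\Oh_{X,x}$. Since $\pi$ has geometrically connected fibers, this holds for $\phi^q$, for some power $q$ of $p$. Suppose by induction that $\phi$ vanishes at all points above $X_{<i}$. By (a) and smooth descent, $\phi$ induces a function on the part of $\Spec(\Oh_{X,x}\otimes_{R_x}k)$ above $X_i$. Here the descent condition can be checked on $\phi^q$, because the schemes involved are reduced. Pull this function back to a dense open subset of $M_{i,0}$. Its $q$-th power is regular on $M_{i,0}$ and vanishes on $D_i$. So the function is a section of $\Oc(-D_i)$ on $M_{i,0}$.

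By (b) and the Koszul resolution of $k$ over $R_x$, this section lifts to $M_{i,x}$. By (c), we obtain an element of $\Oh_{X,x}$ which agrees with $\phi$ at all points above $X_{\leq i}$. Subtract it and continue. At the end $\phi=0$, since $M_0$ is reduced.

Thus $H^0(M_x,\Oc)\to H^0(M_0,\Oc)$ is surjective. The base change criterion \cite[7.5.2]{EGA}, together with the theorem on formal functions, gives (B2).
\end{proof}

\begin{lemma}\label{cylindrical}
The ideal of $\zeta^*\xi$ on $M$ is cylindrical.
\end{lemma}

\begin{proof}
We work over $\Oh_{M,y}$, where the zips $W_0$ and $\Hc/W_1$ of (T2) are constant. The zip $W_0$ is a sum of copies of the rank one zip with $F=1$. A morphism from $\Hc$ to this rank one zip is a linear form $\lambda$ on $\Hc/\Hc_1$ with $\lambda^{(p)}=\lambda\circ F$. To extend such a form from $W_0$, one must solve a system which expresses the $p$-th power of each unknown as an affine-linear function of the unknowns. This is possible over a finite free extension. So $W_0$ splits off after a faithfully flat extension, and dually so does $\Hc/W_1$.

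Hence $\Hc$ becomes the sum of $H^1_{\rm dR}(B)$ and a constant zip. This sum is defined over $R_x$ and does not depend on $y$. The ideal of $\xi$ depends only on the zip, so the lemma follows by faithful flatness.
\end{proof}

\subsection{Proof of Theorems 1 and 2(a)}

The equivalence of (i) and (ii) in Theorem 1 is Proposition \ref{weight}, and (iii) implies (ii). Let $f$ be a canonical section of weight $N$. By Lemma \ref{size},
\begin{equation}\label{gap}
N/p^{\delta-1}\geq p/(2g)^{g+1}.
\end{equation}
If $O^w$ is open, Lemma \ref{valuation} shows that $f$ has no poles on $G$. It is then regular on $M$, hence on $X$.

Assume now that $O^w$ has codimension $c\geq1$. By Proposition \ref{small} and \eqref{gap}, $f$ is $n$-small as soon as $p$ is large in terms of $n$ and $g$. Apply Proposition \ref{smooth}(ii) to the affine variety $G$, with $\Pi=\{\Oc\}$. It shows that $f$ is regular on $\overline{O^w}$ when $p$ is large in terms of $g$. This proves Theorem 2(a).

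Next let $\af\subset\Oc_M$ be the ideal of $\zeta^*\xi$. It is cylindrical by Lemma \ref{cylindrical}, and it is a quotient of $\Uc^\vee$. By Lemma \ref{height}(ii), the bundle $\Uc^\vee\otimes\omega^{Cp^{\delta-1}}$ is nef on $M$ for a suitable $C$. The polarization trivializes $\det\Hc$, so $\det\Uc$ is a power of $\omega$ with exponent $O(p^{\delta-1})$. By Lemma \ref{gg}, the sheaf
\[
\af\otimes\omega^D\otimes\Ac^{d+2}
\]
is globally generated for some $D\geq1$ with $D=O(p^{\delta-1})$. Since $\zeta$ is smooth on $M$, the pullback of an $n$-small section is $n$-small. By \eqref{gap}, Theorem \ref{extension} with $b=d+2$ applies for all large $p$.

In both cases $f$ extends to an element of $H^0(X,\omega^N)$. By \eqref{gap} and Serre vanishing on $\mathscr X$, we have $H^1(\mathscr X,\omega^N)=0$ for large $p$. So this element lifts to $\mathscr S^{\min}$. It vanishes on $\overline{S^w}\setminus S^w$ by the end of \S1.1. This proves Theorem 1.\qed

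\section{Consequences and small primes}

\subsection{Siegel modular forms of level one}

We prove Corollary 1. Let $w'$ be the Siegel stratum containing the image of $S^w$. The words depend only on the zip, so $m_{w'}=m_w$. By Lemma \ref{size}, $n_{w'}$ divides $m_w(p)$. Apply Theorem 1 to the Siegel variety of level $3$, with $N=m_w(p)$. The stratum and a suitably scaled canonical section are defined over $\FF_p$. By flat base change, the lift can therefore be chosen over $\ZZ_{(p)}$. The canonical section is invariant under $\GSp_{2g}(\ZZ/3)$, whose order is prime to $p$ for large $p$. Averaging over this group gives a form of level one. Its pullback to $S^w$ is canonical, by the functoriality of $\zeta$ \cite[\S4.2]{Ko}.\qed

\subsection{A section which does not extend}

Let $G=\GSp_{2g}$, with $g\geq3$ and $p$ odd. We now write $e_1,\dots,e_g,e'_1,\dots,e'_g$ for the usual symplectic basis, with $\Lambda_1=\langle e_i\rangle$. Let $J$ be the $g\times g$ permutation matrix of the transposition $(1\,2)$. For a symmetric matrix $X$, put
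\[
z_0=\begin{pmatrix}0&-J\\J&0\end{pmatrix},\qquad
u(X)=\begin{pmatrix}1&0\\X&1\end{pmatrix}.
\]
Let $n(t)$ send $e_1\mapsto te_1'$ and $e_1'\mapsto-t^{-1}e_1$, and fix the other basis vectors. Let $O^w$ be the orbit of $z=n(1)z_0$.

\begin{proposition}\label{counter}
For this stratum, $n_w$ and $N_w$ divide $(p^4-1)/2$. If a canonical section of weight $N$ extends to $\overline{S^w}$, then
\[
N\geq\frac{g-1}{p-1}\cdot\frac{p^4-1}{2}.
\]
\end{proposition}

Theorem 2(b) follows at once.

\begin{proof}
Up to signs, $z$ acts by $e_1\mapsto e_2'\mapsto e_1'\mapsto e_2\mapsto e_1$, and exchanges $e_i$ and $e_i'$ for $i\geq3$. On the $4$-cycle, an element of $T^\Phi$ has entries $\lambda^{p^j}$, with similitude factor $\lambda^{p^2+1}\in\FF_p^\times$. Its other entries lie in $\FF_{p^2}^\times$. So $T^\Phi$ is killed by $(p^4-1)/2$, and Proposition \ref{weight} gives the first assertion. Varying the entry at $e_3$ shows that $\eta(T^\Phi)$ contains the $(p+1)$-th roots of unity. Hence $p+1$ divides $N$.

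View the canonical section as a function $f$ on $O^w$ with $f(x\gamma y^{-1})=\eta(x)^Nf(\gamma)$ and $f(z)=1$. Let $v_1$ be the first basis vector of $k^g$. The Bruhat decomposition of ${\rm SL}_2$ gives $u(tv_1v_1^{\top})\in R_uP\cdot n(t)\cdot R_uP$ for $t\neq0$. Also $z_0^{-1}(R_uP)z_0=R_uQ$. Write $t=s^{p^2+1}$. Let $x\in T$ act on $e_1,e_2,e_1',e_2'$ by $s^{-1},s^p,s,s^{-p}$, and trivially on the other basis vectors. Then $n(t)z_0=xz\varphi(x)^{-1}$ and $\eta(x)=s^{p-1}$. So for $v=v_1$ we have
\begin{equation}\label{line}
u(tvv^\top)z_0\in O^w,\qquad f\bigl(u(tvv^\top)z_0\bigr)=t^r,\qquad r=\frac{N(p-1)}{p^2+1}.
\end{equation}
In particular $r$ is a positive integer.

Consider the hermitian form $h(v)=(v^{(p)})^\top Jv$ on $\FF_{p^2}^g$. Its unitary group embeds in $L$ by $B\mapsto{\rm diag}((B^\top)^{-1},B)$. It fixes $z_0$ and sends $u(X)z_0$ to $u(BXB^\top)z_0$. The character $\eta^N$ is trivial on it, because $p+1\mid N$. The vector $v_1$ is isotropic. By Witt's theorem, \eqref{line} therefore holds for every nonzero isotropic $v\in\FF_{p^2}^g$.

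Suppose that the section extends to $\overline{S^w}$. For the Siegel variety $\zeta$ is smooth and surjective, so $f$ extends to $\overline{O^w}$, and then to a regular function $\tilde f$ on $G$. Let $\Psi$ be the homogeneous part of degree $r$ of the polynomial $X\mapsto\tilde f(u(X)z_0)$. By \eqref{line}, $\Psi(vv^\top)=1$ for all nonzero isotropic $v$. Hence
\[
\bigl(1-\Psi(vv^\top)\bigr)\bigl(1-h(v)^{p-1}\bigr)
\]
is the characteristic function of the origin in $\FF_{p^2}^g$. As in the Chevalley--Warning theorem, the values of a polynomial of degree less than $g(p^2-1)$ on $\FF_{p^2}^g$ sum to zero. Therefore $2r+p^2-1\geq g(p^2-1)$, which is the stated inequality.
\end{proof}

\begin{remark}
One could try to lower the weight in Theorem 1 by replacing $G$ with its derived group. This fails for every odd $p$. For ${\rm Sp}_{2g}$ with $g\geq3$, the stratum above has an invariant section of weight $(p+1)(p^2+1)/2$, and the same proof shows that it does not extend to the closure.
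\end{remark}

\end{document}
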